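# Random Choice by Rejection: No Falmagne Theorem for Shortlisting

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the choice probabilities of agents who draw a rationale at random, reject alternatives with it, and choose the best of the rest. For rational agents facing $n$ alternatives, Falmagne's theorem replaces a list of $n!$ types by $n2^{n-1}$ inequalities. We show that shortlisting admits no such theorem. The smallest linear characterization of random Choice by Rejection has size $2^{n^2/4+o(n^2)}$, even with auxiliary variables. To first order in the exponent, this is the cost of listing every rationale. The lower bound holds for every theory that contains the simplest shortlists and allows at most two reversals per pair, including Rational Shortlist Methods and Categorize then Choose. We also determine which forbidden patterns in the rationale restore a small characterization, and give lower bounds for approximate and nonlinear tests.

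## 1 Introduction

Two-stage procedures are a standard explanation for violations of rationality, and much of their appeal lies in their simple axioms. The Rational Shortlist Method (RSM) of Manzini and Mariotti (2007) needs two. The Choice by Rejection (CBR) model of Bhardwaj and Manocha (2021) needs four. These axioms describe one agent who always uses the same rationales, whereas data usually come as choice frequencies. Bhardwaj and Manocha close their paper by proposing the corresponding model, in which the rejecting rationale is drawn from a probability distribution.

For rational agents the passage to frequencies works very well. Choice probabilities come from a distribution over preferences exactly when the Block–Marschak inequalities hold (Falmagne, 1978), and there is one inequality per observed probability. We ask whether two-stage models have a comparable characterization. The following example shows the source of the difficulty.

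**Example 1.** All shoppers rank products $y$ and $y'$ above a default $a$, and rank $a$ above $z$ and $z'$. Some discard $y$ whenever $z$ is on display, because $z$ does better on an attribute they notice. Some discard $y'$ whenever $z'$ is on display. The share of $a$ in $\{y,z,a\}$ measures the first group, and its share in $\{y',z',a\}$ measures the second. Its share in the union of these menus measures the overlap of the groups. The data therefore record correlations between comparisons, and a rationale can contain about $n^2/4$ comparisons that vary freely.

Our results are as follows. First, every linear characterization of random CBR is essentially as large as the list of all partial orders. The lower bound uses only one property of the model, the limit of two reversals per pair, so it covers a whole family of theories. Second, we consider rationales that avoid a given pattern. A characterization of size $2^{O(n)}$ exists exactly when the restriction forces the rationales to be weak orders, and we give it explicitly. Third, the difficulty persists for approximate tests and, under a standard complexity hypothesis, for arbitrary algorithms. Finally, we find the exact exponent for RSMs whose second stage is a preference.

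### 1.1 Related Literature

The characterization of random utility is due to Block and Marschak (1960) and Falmagne (1978). Fiorini (2004) proved it with network flows, and Davis-Stober et al. (2018) extended the flow method to other classes of orders. Any finite set of types can be handled by enumeration, as in McFadden and Richter (1990) and Kitamura and Stoye (2018). Chang, Saito and Zhu (2026) show that the Block–Marschak and flow descriptions lead to much faster tests. Our main theorem says that shortlisting has no description of this kind.

Tractable stochastic models of bounded rationality, such as Manzini and Mariotti (2014), Cattaneo et al. (2020) and Dutta (2020), take primitives other than an unrestricted distribution over rationales. Demuynck (2011) and de Clippel and Rozen (2021) prove NP-hardness for deterministic models with limited data. Here every menu is observed, and our size bounds need no complexity assumption.

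Our method belongs to the theory of extended formulations (Yannakakis, 1991; Fiorini et al., 2015). Combining Example 1 with the known bound for the correlation polytope would give $2^{cn^2}$ for a small $c$. To reach the number of types, almost all comparisons must enter one inequality, although most pairs of them cannot be observed jointly. For this we use brambles, a notion due to Seymour and Thomas (1993). The related link between treewidth and extension complexity is studied by Göös, Jain and Watson (2018) and Aboulker et al. (2019). Our Lemma 4 is a lifting statement of the kind found in Göös et al. (2016) and Lovett et al. (2022), proved by an induction inspired by Kaibel and Weltge (2015). The result on approximate tests applies a theorem of Kothari and Lin (2026).

Section 2 defines the model and Section 3 states the main theorem. Section 4 treats restricted rationales, and Section 5 treats other kinds of test. Section 6 turns to related models and Section 7 concludes. Proofs are in the Appendix.

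## 2 Preliminaries

Let $X$ be a set of $n$ alternatives. A *menu* is a nonempty subset of $X$. A choice function $C$ selects $C(S)\in S$ from every menu $S$. A *rationale* is an asymmetric relation, a *partial order* is a transitive rationale, and a *preference* is a complete partial order. We read $xRy$ as "$x$ dominates $y$".

The set $\max(S,R)$ consists of the members of $S$ that are undominated in $S$. The set $\min(S,R)$ of *rejected* alternatives consists of those that are dominated by some member of $S$ and dominate none. A choice function is **CBR** if

$$C(S)=\max\big(S\setminus\min(S,R),\,P\big)$$

for a partial order $R$ and a complete rationale $P$. When $P$ is a given preference, we write $C_R$ for this function.

Choice probabilities form a vector $\rho=(\rho(x,S))_{x\in S\subseteq X}$. We identify $C$ with the vector $\rho(x,S)=\mathbf 1[C(S)=x]$. A *mixture* is a convex combination.

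**Definition 1.** $\rho$ is a **random CBR** with preference $P$ if it is a mixture of the functions $C_R$, where $R$ ranges over the partial orders on $X$.

**Definition 2.** A **linear test** is a finite list of finite systems of linear equations and weak inequalities in $\rho$ and auxiliary real variables. It *accepts* a real vector $\rho$ if at least one system is solvable at $\rho$. Its *size* is the number of inequalities plus the number of systems. A **linear characterization** of a set is a linear test that accepts exactly that set.

This notion is generous. Coefficients are arbitrary, and equations and auxiliary variables are free of charge. A list of systems can express statements such as "there is a preference for which the following inequalities hold". Random utility has a characterization of size $n2^{n-1}+1$.

Throughout, $[m]=\{1,\dots,m\}$ and $\log$ has base 2.

## 3 Behavioral Characterization

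### 3.1 Shortlisting theories

Fix a preference $P$. Call $R$ *elementary* if $R\subseteq L\times U$, where every member of $U$ is preferred to every member of $L$. In that case also call $C_R$ elementary. Such an $R$ is transitive, and $S\setminus\min(S,R)=\max(S,R)$. Thus rejection and maximization give the same shortlist. The shoppers of Example 1 are elementary.

The following axiom is due to Bhardwaj and Manocha (2021).

**R-WARP\*.** There are no nested menus $\{x,y\}\subseteq S_1\subseteq S_2\subseteq S_3$, with $x\ne y$, from which the choices are $x,y,x,y$ in that order.

Let $\mathcal W$ be the set of choice functions satisfying R-WARP\*.

**Definition 3.** A **shortlisting theory** is a subset of $\mathcal W$ that contains all elementary choice functions for some preference.

By the next observation, also theirs, CBR is a shortlisting theory.

**Lemma 1.** *Every CBR choice function satisfies R-WARP\*.*

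### 3.2 The main theorem

There are $2^{n^2/4+O(n)}$ partial orders on $X$ (Kleitman and Rothschild, 1975). Assigning a nonnegative weight to each gives a trivial characterization of random CBR. Its exponent cannot be improved.

**Theorem 1.** *Suppose a linear test accepts all elementary choice functions for some preference, and accepts only mixtures of members of $\mathcal W$. Then its size is at least*

$$2^{\,n^2/4-O(n^{15/8}\log^2 n)}.$$

*In particular, this bound applies to the mixtures of any shortlisting theory. The smallest linear characterization of random CBR has size $2^{n^2/4+o(n^2)}$, whether the preference is known, common but unknown, or drawn jointly with the rationale.*

**Outline of the proof.** We divide the possible comparisons into *cells*, each recording whom one alternative dominates within a small group. R-WARP\* lets us read the content of a cell from choices. Two cells can be read together only if they do not interfere, so we leave a vanishing fraction of the comparisons empty. When these are placed at random, the pairs of cells that can be read together form a very well connected graph. On this graph we build valid inequalities whose strictness can be certified only by specifying almost every cell. A counting lemma then gives the bound.

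## 4 Restricted Rationales

One may hope to recover a small characterization by restricting the rationale. Let $F$ be a partial order on at least two elements. We say that $R$ *contains* $F$ if its restriction to some subset is isomorphic to $F$. Otherwise $R$ is *$F$-free*.

Let $\mathbf{2+1}$ be a comparable pair together with an element unrelated to both. The $\mathbf{2+1}$-free partial orders are the *weak orders*, that is, rankings with ties.

**Theorem 2.** *Fix $F$, and consider random CBR with a known preference and $F$-free rationales. The size of its smallest linear characterization is*

1. *at most $3^n$, if $\mathbf{2+1}$ contains $F$;*
2. *at least $2^{(n/4)\log n-O(n)}$, for every other $F$;*
3. *$2^{n^2/4+o(n^2)}$, if $F$ contains a chain of three elements.*

The characterization in part 1 is explicit. Let $\beta(S,E)$ be the best member of $S\setminus E$, or the best member of $S$ if $S\subseteq E$. Then $\rho$ arises from random rejection by weak orders if and only if there are numbers $f(D,E)\ge0$, indexed by disjoint $D,E\subseteq X$ with $E\neq\emptyset$, such that

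$$\sum_{E}f(D,E)-\sum_{E\subseteq D}f(D\setminus E,E)=\mathbf 1[D=\emptyset]\qquad\text{for all }D\ne X,\tag{1}$$

$$\rho(x,S)=\sum_{D\cap S=\emptyset,\ E\cap S\neq\emptyset}f(D,E)\,\mathbf 1[\beta(S,E)=x]\qquad\text{for all }x\in S.\tag{2}$$

Here $f(D,E)$ is the probability that $E$ is a class of tied alternatives and $D$ is the set of alternatives below it.

## 5 Discussion on Other Tests

Since frequencies are measured with error, an approximate test might seem enough. One might also allow nonlinear constraints. A *semidefinite test* of size $r$ consists of linear equations and one $r\times r$ linear matrix inequality, in $\rho$ and auxiliary variables.

**Theorem 3.** *There is an absolute constant $\varepsilon>0$ with the following property. Suppose a linear or semidefinite test accepts all elementary choice functions for some preference. Suppose also that every accepted vector is within $\varepsilon$, in each coordinate, of some mixture of members of $\mathcal W$. Then the test has size at least $2^{n^2/(\log n)^{O(1)}}$.*

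Deterministic CBR has a *small menu property*: choices from pairs and triples determine all others (Bhardwaj and Manocha, 2021). Mixing destroys it. By the next result, even the probabilities on all proper submenus need not determine those on $X$.

**Proposition 1.** *For any preference, the elementary choice functions affinely span the space of choice probabilities.*

This also lets us address axioms of any form, through the time needed to check them. We use the Exponential Time Hypothesis (ETH) of Impagliazzo and Paturi (2001), under which 3-SAT on $N$ variables cannot be decided in time $2^{o(N)}$. Let $\ell$ be the bit length of a table of rational choice probabilities on all menus.

**Theorem 4.** *For each $n$, let $\mathcal C_n$ be a shortlisting theory on $[n]$, with the natural order as preference. Under ETH, no algorithm decides in time $\ell^{o(\log\ell)}$ whether a table is a mixture of members of $\mathcal C_n$.*

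This is tight for random CBR, where enumeration and linear programming take time $\ell^{O(\log \ell)}$. Random utility can be checked on the same data in polynomial time.

## 6 Comparison with Related Models

Weak WARP (WWARP) forbids the choices $x,y,x$ from menus $\{x,y\}\subseteq S_1\subseteq S_2$. It implies R-WARP\*.

**(I) Rational Shortlist Method.** An RSM chooses $\max(\max(S,R),P)$. RSMs satisfy WWARP (Manzini and Mariotti, 2007) and include the elementary functions, so Theorems 1, 3 and 4 apply. Their first rationale need only be acyclic. This doubles the exponent in the number of rationales, and enumeration is again optimal.

**Proposition 2.** *Consider mixtures of RSMs whose second rationale is a preference, either fixed or random. Their smallest linear characterization has size $2^{n^2/2+o(n^2)}$.*

**(II) Transitive Shortlist Method.** Here both rationales are transitive (Au and Kawai, 2011; Horan, 2016). The second can be extended to a preference without changing any choice. Theorem 1 and enumeration therefore give the size $2^{n^2/4+o(n^2)}$.

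**(III) Categorization, rationalization and overload.** The models of Manzini and Mariotti (2012), Cherepanov, Feddersen and Sandroni (2013) and Lleras et al. (2017) satisfy WWARP and include the elementary functions. Theorems 1, 3 and 4 apply to each.

## 7 Final remarks

Deterministic shortlisting models have axioms nearly as simple as those of rational choice, but this simplicity is lost in a population. A stochastic shortlisting model with a small linear characterization must exclude some elementary agents, as in part 1 of Theorem 2, or accept data that no population obeying R-WARP\* can generate.

Our bounds are asymptotic and do not rule out enumeration in small experiments. They also leave open some classes defined by several forbidden patterns, notably semiorders.

## Appendix

### A.1 Preliminary results

**Proof of Lemma 1.** As a menu grows, the statements "$w$ is dominated" and "$w$ dominates something" can only turn from false to true. So an alternative rejected in two nested menus is rejected in every menu between them.

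Suppose $x,y,x,y$ are chosen from four nested menus, the first being $\{x,y\}$. If $xPy$, then $x$ is rejected in the second and fourth, hence in the third. If $yPx$, then $y$ is rejected in the first and third, hence in the second. Both are contradictions. ∎

The *nonnegative rank* of a matrix $(m_{ij})$ is the least $r$ such that $m_{ij}=\sum_{s=1}^r\alpha_s(i)\gamma_s(j)$ with all $\alpha_s,\gamma_s\geq0$. The next lemma is the argument of Yannakakis (1991).

**Lemma 2.** *Suppose a linear test of size $r$ accepts the vectors $\rho_j$, and the affine functions $h_i$ are nonnegative on all accepted vectors. Then $(h_i(\rho_j))$ has nonnegative rank at most $r$.*

*Proof.* Discard systems that have no solution. By Farkas' lemma, on the solutions of each remaining system, $h_i$ is a nonnegative combination of the constant 1 and the slacks of that system's inequalities. For each $j$, fix one system and one solution of it at $\rho_j$. Let $\gamma(j)$ record 1 and the slacks for that system, and zeros for the other systems. Let $\alpha(i)$ record the multipliers for all systems. ∎

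**Lemma 3.** *Let $\mathcal D_0$ be a set of choice functions, let $\varphi_1,\dots,\varphi_m,h_0$ be affine, and put $\mathcal D_i=\{C\in\mathcal D_{i-1}:\varphi_i(C)=0\}$. Suppose $\varphi_i\ge0$ on $\mathcal D_{i-1}$ for each $i$, and $h_0\geq0$ on $\mathcal D_m$. Then some affine $h$ is nonnegative on $\mathcal D_0$ and equals $h_0$ on $\mathcal D_m$.*

*Proof.* The sets are finite, so $h_0+\lambda\varphi_m\ge0$ on $\mathcal D_{m-1}$ for large $\lambda$. Repeat with $\varphi_{m-1},\dots,\varphi_1$. ∎

Say that $C$ *conforms* to a family of choice functions if, on each menu, it agrees with some member of the family. The number of menus on which this fails is a nonnegative linear function of $C$. It will serve as $\varphi_1$ in Lemma 3.

We use R-WARP\* only in the following form. If $C\in\mathcal W$, $y\neq a$ and $\{y,a\}\subseteq T\subseteq S$, then

$$C(\{y,a\})=y,\quad C(T)=a,\quad C(S\cup\{z_0\})=a\quad\Longrightarrow\quad C(S)\neq y.\tag{3}$$

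### A.2 A counting lemma

Let $Q$ have $q$ elements. Let $\Sigma$ be an alphabet of $\sigma\geq2$ symbols, one of which is $0$. The *support* of a string is the set of its nonzero coordinates. For maps $\tau=(\tau_1,\dots,\tau_M)$ from $Q$ to $\Sigma$ and for $v\in Q^M$, put $\tau(v)=(\tau_i(v_i))_{i\le M}$.

**Lemma 4.** *Let $t\ge 0$ be an integer and let $g:\Sigma^M\to[0,\infty)$ satisfy $g(0,\dots,0)>0$. Suppose every set of more than $t$ coordinates contains the support of a zero of $g$. Then the matrix $(g(\tau(v)))_{\tau,v}$ has nonnegative rank at least $q^{M-2t}/(3\sigma^3)^M$.*

*Proof.* Draw $\tau$ uniformly. A *rectangle* is a product $\mathcal T\times\mathcal V$ of a set of rows and a set of columns. Its *weight* is

$$\sum_{v\in\mathcal V}\Pr[\tau\in\mathcal T,\ \tau(v)=0].$$

It *shatters* $T\subseteq[M]$ if every string with support in $T$ equals $\tau(v)$ for some $(\tau,v)$ in the rectangle. Let $\omega(M,t)$ be the largest weight of a rectangle that shatters no set of more than $t$ coordinates. Then $\omega(M,-1)=0$ and $\omega(0,t)\le1$. We claim that for $M\geq 1$ and $t\geq0$,

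$$\omega(M,t)\le q^2\,\omega(M-1,t-1)+2\sigma^2\,\omega(M-1,t).\tag{4}$$

Fix such a rectangle, and write $\tau',v'$ for the first $M-1$ coordinates. Put

$$Y=\{\tau_M:(\tau',\tau_M)\in\mathcal T\},\qquad Z=\{v_M:(v',v_M)\in\mathcal V\},\qquad m=|Z|.$$

Thus $Y$ depends only on $\tau'$, and $Z$ only on $v'$. Let $Y_0$ be the set of maps in $Y$ that vanish somewhere on $Z$. The weight of the rectangle is at most

$$\sum_{v'}\mathbb E_{\tau'}\big[\mathbf 1[\tau'(v')=0]\cdot m\Pr(Y_0)\big].\tag{5}$$

Call $(\tau',v')$ *rich* if $\Pr(Y)>(1-1/\sigma)^m$, and *poor* otherwise.

*Rich pairs.* A uniform map avoids a given symbol on $Z$ with probability $(1-1/\sigma)^m$. So for a rich pair, every symbol is taken on $Z$ by some map in $Y$. The rich pairs with a given $m$ form a rectangle. If it shatters $T$, the original rectangle shatters $T\cup\{M\}$. Its weight is therefore at most $\omega(M-1,t-1)$. Summing over $m\le q$, rich pairs contribute at most $q^2\omega(M-1,t-1)$ to (5).

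*Poor pairs.* For $A\subseteq Q$, let $\mathcal R_A$ be the rectangle of pairs $(\tau',v')$ such that some map in $Y$ vanishes on all of $A$, and $Z$ meets $A$. Every set shattered by $\mathcal R_A$ is shattered by the original rectangle. So $\mathcal R_A$ has weight at most $\omega(M-1,t)$.

Let $A$ contain each point of $Q$ independently with probability $p$, where $(1-p)^2=1-1/\sigma$. Note that $p\ge1/(2\sigma)$. Fix a poor pair. Let $\mathcal A$ be the family of sets on which some map in $Y_0$ vanishes identically, and put

$$\pi=\Pr[A\in\mathcal A,\ A\cap Z\ne\emptyset]\le\Pr[(\tau',v')\in\mathcal R_A].$$

By the definition of $Y_0$, each member of $\mathcal A$ that misses $Z$ can be enlarged by one point of $Z$ within $\mathcal A$. This operation is injective and multiplies probabilities by $p/(1-p)$. Hence $\Pr[A\in\mathcal A]\le\pi/p$.

The zero set of a uniform map is distributed as the union of two independent copies of $A$, and $\mathcal A$ is closed under subsets. So $\Pr(Y_0)\le(\pi/p)^2$. As the pair is poor, also $\Pr(Y_0)\le e^{-m/\sigma}$. Taking the geometric mean of these bounds,

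$$m\Pr(Y_0)\le m\,e^{-m/(2\sigma)}\,\frac{\pi}{p}\le\frac{2\sigma}{e}\cdot2\sigma\pi\le2\sigma^2\pi.$$

Thus poor pairs contribute to (5) at most $2\sigma^2$ times the expected weight of $\mathcal R_A$. This proves (4).

By induction, $\omega(M,t)\le(2\sigma^2+1)^Mq^{2t}\le(3\sigma^2)^Mq^{2t}$. In a nonnegative factorization, each term is positive on a rectangle where $g(\tau(v))>0$. That rectangle shatters no set of more than $t$ coordinates. Together these rectangles cover all pairs with $\tau(v)=0$, whose total weight is $(q/\sigma)^M$. The bound follows. ∎

### A.3 Proofs of Theorem 1 and Proposition 2

Let $n$ be large. Put $k=\lfloor\sqrt n\rfloor$, and let $K$ be the largest even integer with $K(k+1)\le n-2$. Then $K\le\sqrt n$ and $Kk=n-O(\sqrt n)$. Choose disjoint groups $G_1,\dots,G_K$ of $k$ alternatives, and further distinct alternatives $a,z_0,b_1,\dots,b_K$. Given the preference, we assign these names in one of two ways.

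- **Layout 1** (for Theorem 1). The alternatives preferred to $a$ are exactly those of $G_1,\dots,G_{K/2}$. Put $\Gamma=\{(i,j):j\le K/2<i\le K\}$ and $\hat z=\{z\}$.
- **Layout 2** (for Proposition 2). The alternatives preferred to $a$ are exactly those of $G_1,\dots,G_K$. Put $\Gamma=\{(i,j):j<i\le K\}$, and $\hat z=\{z,b_i\}$ for $z\in G_i$.

Some unordered pairs of group indices will be declared *holes*. A *cell* is a pair $e=(z,j)$ with $z\in G_i$ and $(i,j)\in\Gamma$, where $\{i,j\}$ is not a hole. It *involves* the groups $i$ and $j$. Let $M$ be the number of cells.

Cells $(z,j)$ and $(z',j')$, with $z\in G_i$ and $z'\in G_{i'}$, are *linked* if $i,j,i',j'$ are distinct and

$$\{i,j'\},\ \{i',j\},\ \{j,j'\}\ \text{ are holes.}\tag{6}$$

A *matching* is a set of cells in which no group is involved twice. Put $\delta=n^{-1/8}$ and $d=\lceil3\delta^{-3}\ln n\rceil$. Let $\mathcal B$ be the family of matchings of $3d$ cells that are connected under linking. Part (b) below says that $\mathcal B$ is a bramble.

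**Lemma 5.** *The holes can be chosen so that:*

*(a) $M\ge(1-2\delta)k|\Gamma|$;*

*(b) for any $B,B'\in\mathcal B$, some cell of $B$ is linked to some cell of $B'$;*

*(c) every set of more than $10dn$ cells contains a member of $\mathcal B$.*

*Proof.* Make each pair a hole independently with probability $\delta$. By Markov's inequality, (a) holds with probability at least $1/2$.

Take two lists of $d$ members of $\Gamma$, with all $4d$ indices distinct. For each $(i,j)$ in the first list and $(i',j')$ in the second, (6) has probability $\delta^3$. These $d^2$ events are independent, so all fail with probability at most $e^{-\delta^3d^2}\le n^{-3d}$. There are at most $K^{4d}\le n^{2d}$ pairs of lists. We can therefore choose holes satisfying (a) and the following property.

(L) Any two disjoint sets of $d$ cells whose union is a matching are joined by a link.

For (b), take $d$ cells of $B$. They involve $2d$ groups, so at least $d$ cells of $B'$ avoid those groups. Apply (L).

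For (c), each group is involved in at most $kK\le n$ cells. A maximal matching inside the given set therefore has at least $5d$ cells. Keep $5d$ of them, and suppose all their connected components have fewer than $3d$ cells. Then some union of components has at least $d$ and fewer than $3d$ cells. It has no link to the remaining cells, contradicting (L). So some component has at least $3d$ cells, and it contains a connected set of exactly $3d$. ∎

Fix such holes. Let $w=\lfloor k/2\rfloor$. Identify the $w$-element subsets of each group with a common set $Q$, so $q=|Q|\ge2^k/(k+1)$. A vector $v\in Q^M$ assigns a set $v_e\subseteq G_j$ to each cell $e=(z,j)$. Let $R_v$ consist of the following comparisons:

- $z_0$ dominates every alternative preferred to $a$;
- $z$ dominates every member of $v_e$, for each cell $e=(z,j)$;
- in Layout 2 only, $b_i$ dominates every member of $G_i$.

Let $C_v(S)$ be the best member of $\max(S,R_v)$. In Layout 1, $C_v$ is elementary. In Layout 2, $R_v$ is acyclic and $C_v$ is an RSM. In both, $C_v\in\mathcal W$.

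For $e=(z,j)$ and $U\subseteq G_j$, put $S(e,U)=U\cup\hat z\cup\{a\}$. For linked cells $e,e'$, put $S(e,U;e',U')=S(e,U)\cup S(e',U')$. Every $C_v$ has three properties.

- (P1) It chooses $y$ from $\{y,a\}$ whenever $y$ is preferred to $a$. It chooses $a$ from every menu containing $a$ and $z_0$.
- (P2) Its choice from $S(e,U)$ lies in $U\cup\{a\}$, and is $a$ exactly when $U\subseteq v_e$.
- (P3) Its choice from $S(e,U;e',U')$ lies in $U\cup U'\cup\{a\}$, and is $a$ exactly when $U\subseteq v_e$ and $U'\subseteq v_{e'}$.

Indeed, $a$ is never dominated, and each member of $\hat z$ is worse than $a$ or dominated within $\hat z$. In (P3), by (6), only $z$ can dominate a member of $U$, and only $z'$ can dominate a member of $U'$.

**Lemma 6.** *Suppose*

$$\Phi(v)=\Phi_0+\sum_e\Phi_e(v_e)+\sum_{e,e'\text{ linked}}\Phi_{ee'}(v_e,v_{e'})$$

*is nonnegative on $Q^M$. Then some affine $h$ is nonnegative on $\mathcal W$ and satisfies $h(C_v)=\Phi(v)$ for all $v$.*

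*Proof.* We apply Lemma 3 with $\mathcal D_0=\mathcal W$. Let $\mathcal D_1$ consist of the members of $\mathcal W$ that conform to the family $(C_v)$. For $C\in\mathcal D_1$ and $e=(z,j)$, put

$$v_e(C)=\{y\in G_j:C(S(e,\{y\}))=a\}.$$

Conformity gives (P1) and the first assertions of (P2) and (P3). Applying (3) with $T=S(e,\{y\})$ or $T=S(e',\{y\})$, we obtain

$$\begin{aligned}U\subseteq v_e(C)&\implies C(S(e,U))=a,\\ U\subseteq v_e(C),\ U'\subseteq v_{e'}(C)&\implies C(S(e,U;e',U'))=a.\end{aligned}\tag{7}$$

No $C_v$ chooses $a$ from $S(e,U)$ when $|U|>w$. Hence $|v_e(C)|\le w$, and

$$\varphi_2(\rho)=\sum_{e=(z,j)}\Big(w-\sum_{y\in G_j}\rho(a,S(e,\{y\}))\Big)$$

is nonnegative on $\mathcal D_1$. On its zero set $\mathcal D_2$ we have $v(C)\in Q^M$.

From now on $U,U'$ range over $Q$. Put

$$\varphi_3(\rho)=\sum_e\Big(\sum_U\rho(a,S(e,U))-1\Big)+\sum_{e,e'\text{ linked}}\Big(\sum_{U,U'}\rho(a,S(e,U;e',U'))-1\Big).$$

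By (7), each bracket is nonnegative on $\mathcal D_2$. So a function $C$ in the zero set $\mathcal D_3$ chooses $a$ from these menus only at $U=v_e(C)$ and $U'=v_{e'}(C)$. Consequently

$$h_0(\rho)=\Phi_0+\sum_{e,U}\Phi_e(U)\,\rho(a,S(e,U))+\sum_{e,e'\text{ linked}}\ \sum_{U,U'}\Phi_{ee'}(U,U')\,\rho(a,S(e,U;e',U'))$$

satisfies $h_0(C)=\Phi(v(C))\ge0$ on $\mathcal D_3$. Finally, $C_v\in\mathcal D_3$ and $v(C_v)=v$. Lemma 3 completes the proof. ∎

**The inequalities.** Take $\Sigma=\{0\}\cup\mathcal B$, and choose a root cell $e(B)$ in each $B\in\mathcal B$. For a labelling $s\in\Sigma^M$ of the cells, define

$$\begin{aligned}g(s)=1&-\sum_{B}\mathbf 1[s_{e(B)}=B]+\sum_B\ \sum_{e,e'\in B\text{ linked}}\mathbf 1[s_e=B,\ s_{e'}\ne B]\\&+M\sum_{e,e'\text{ linked}}\mathbf 1[s_e,s_{e'}\text{ are distinct and nonzero}],\end{aligned}$$

where the sums over $e,e'$ run over ordered pairs.

We check that $g\ge0$. The first sum is at most $M$, since each cell has one label. So we may assume that the last sum vanishes. By Lemma 5(b), at most one $B$ then carries the label $B$ on all its cells. Any other $B$ counted in the first sum is also counted in the second, because $B$ is connected. Hence $g\geq0$.

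Clearly $g(0,\dots,0)=1$. Also $g(s)=0$ when $s$ equals $B$ on the cells of $B$ and $0$ elsewhere. By Lemma 5(c), Lemma 4 applies with $t=10dn$.

**The lower bounds.** Consider a test of size $r$ that accepts every $C_v$ and accepts only mixtures of members of $\mathcal W$. For each $\tau$, the function $v\mapsto g(\tau(v))$ has the form required in Lemma 6. Lemmas 2, 4 and 6 give

$$\log r\ge(M-2t)\log q-M\log(3\sigma^3).$$

We have $M\le n^{3/2}$, $t=O(n^{11/8}\log n)$ and $k-\log(k+1)\le\log q\le k$. Since $\sigma\le 1+M^{3d}$, also $\log\sigma=O(n^{3/8}\log^2n)$. With Lemma 5(a), this yields

$$\log r\ge k^2|\Gamma|-O(n^{15/8}\log^2n).$$

The quantity $k^2|\Gamma|$ equals $n^2/4-O(n^{3/2})$ in Layout 1 and $n^2/2-O(n^{3/2})$ in Layout 2. This proves both lower bounds. By Lemma 1, the first applies to all three versions of random CBR.

**The upper bounds.** Use one nonnegative weight per type. There are $2^{n^2/4+O(n)}$ partial orders and at most $n!\,2^{n(n-1)/2}$ acyclic rationales. An unknown or random preference multiplies the size by at most $n!=2^{o(n^2)}$. ∎

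### A.4 Proof of Theorem 2

**Part 1.** We use the weak-order network of Davis-Stober et al. (2018). Its nodes are the subsets of $X$, with an arc $(D,E)$ from $D$ to $D\cup E$. Listing the classes of a weak order $R$ from the bottom up identifies $R$ with a path from $\emptyset$ to $X$.

For each menu $S$, exactly one arc of this path has $D\cap S=\emptyset$ and $E\cap S\ne\emptyset$. For that arc, $\min(S,R)$ is empty if $S\subseteq E$ and equals $S\cap E$ otherwise. So $C_R(S)=\beta(S,E)$.

The nonnegative solutions of (1) are the unit flows, and in an acyclic network these are exactly the mixtures of paths. Hence (1)–(2) characterize the model for $F=\mathbf{2+1}$, with size $3^n-2^n+1$. If $F$ is an unrelated pair, keep only the arcs with $|E|=1$. If $F$ is a comparable pair, keep only $E=X$.

**Part 3.** Elementary rationales contain no chain of three elements. Apply Theorem 1 and enumeration.

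**Part 2.** Let $m=\lfloor n/4\rfloor$. Name the $2m$ best alternatives $y_1,\dots,y_m,y'_1,\dots,y'_m$, and call this set $Y$. Name the others $z_1,\dots,z_{n-3m},z'_1,\dots,z'_m$. We define two families of partial orders, each indexed by $v\in[m]^m$.

- **Family I** consists of two unrelated chains. The first has $z_1,z_2,\dots$ in descending order. Each $y_i$ is inserted so that $z_k$ dominates it exactly when $k\le v_i$, with ties broken by index. The second chain is built in the same way from the primed alternatives, using the same $v$.
- In **Family II**, $z_k$ dominates $y_i$ exactly when $k\le v_i$, and $y'_i$ dominates $z'_k$ exactly when $k>v_i$. Every $z_k$ dominates every primed alternative. There are no other comparisons.

By part 3, we may assume that $F$ has no chain of three elements. In Family I every triple is a chain or a copy of $\mathbf{2+1}$. So this family is $F$-free unless every triple of $F$ is a copy of $\mathbf{2+1}$.

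In that remaining case $F$ has at least four elements. Any four of them consist of two comparable pairs unrelated to each other. Family II does not contain this pattern, because the sets dominated by its alternatives are nested. So one of the two families is $F$-free. Fix that family.

Let $\mathcal D_0$ consist of all $C_R$ with $R$ a partial order, and let $\mathcal D_1$ consist of those conforming to the family. Note that $C_R(S)\notin Y$ exactly when all of $S\cap Y$ is rejected in $S$. If $C_R\in\mathcal D_1$, then $R$ has the following properties.

- $y_i$ and $z'_l$ are unrelated. Indeed, $y_i$ is chosen from $\{y_i,z'_l\}$ and rejected in $\{y_i,z_1,z'_l\}$.
- $y_i$ and $y'_j$ are unrelated. Both are rejected in $\{y_i,y'_j,z_1,z'_1\}$ for Family I, and in $\{y_i,y'_j,z_1\}$ for Family II.
- For Family I, $y'_j$ and $z_k$ are unrelated, by symmetry. For Family II, $z_kRy'_j$, because $z_k$ is chosen from $\{y'_j,z_k\}$.

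Define the linear functions

$$u_{ik}=\mathbf 1[C(\{y_i,z_k\})\notin Y],\qquad u'_{jl}=\mathbf 1[C(\{y'_j,z_1,z'_l\})\notin Y].$$

On $\mathcal D_1$, the three properties show that in the menu $\{y_i,y'_j,z_k,z'_l\}$, the alternative $y_i$ is rejected exactly when $u_{ik}=1$, and $y'_j$ exactly when $u'_{jl}=1$. Therefore

$$u_{ik}u'_{jl}=\mathbf 1[C(\{y_i,y'_j,z_k,z'_l\})\notin Y].$$

So these products agree on $\mathcal D_1$ with linear functions, which we substitute for them below. The member of the family indexed by $v$ has $u_{ik}=u'_{ik}=\mathbf 1[k\le v_i]$.

Take $\varphi_2=\sum_{i,k\le m}(u_{ik}+u'_{ik}-2u_{ik}u'_{ik})$. It is nonnegative on $\mathcal D_1$, and $u=u'$ on its zero set $\mathcal D_2$. For maps $\tau_i:[m]\to\{0,1\}$, put $\tau_i(0)=0$ and

$$\Lambda(u)=\sum_{i,k\le m}(\tau_i(k)-\tau_i(k-1))\,u_{ik},\qquad h_0=(1-\Lambda(u))(1-\Lambda(u')).$$

On $\mathcal D_2$, $h_0$ is a square. At the member indexed by $v$, it equals $(1-\sum_i\tau_i(v_i))^2$. Apply Lemmas 3 and 2, and then Lemma 4 with $g(s)=(1-\sum_is_i)^2$, $\sigma=2$, $t=0$ and $q=M=m$. The size is at least $(m/24)^m=2^{(n/4)\log n-O(n)}$. ∎

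### A.5 Proofs of results in Section 5

Fix a preference. Put $m=\lfloor(n-2)/6\rfloor$ and $N=\lfloor m^2/2\rfloor$, so that $N=\Theta(n^2)$.

**Lemma 7.** *There are elementary functions $C_\xi$ for $\xi\in\{0,1\}^N$, a map $C\mapsto\xi(C)\in\{0,1\}^N$, and an absolute constant $\kappa$ with the following property. Let $\pi:\{0,1\}^N\to\{0,1\}$ depend on three coordinates. Then one can explicitly construct an affine $h$, with integer coefficients of total absolute value at most $\kappa$, such that*

$$h(C_\xi)=\pi(\xi)\ \text{ for all }\xi,\qquad h(C)\ge\pi(\xi(C))\ \text{ for all }C\in\mathcal W.$$

*Proof.* Choose disjoint sets $Y_1,Y_2,Y_3$ of $m$ alternatives above some $a$. Below $a$, choose disjoint sets $Z_1,Z_2,Z_3$ of $m$ alternatives and one more alternative $z_0$.

For each $j\in[3]$, assign distinct pairs $(z,y)\in Z_j\times Y_j$ to the $2N$ literals $(i,s)\in[N]\times\{0,1\}$. Write $T_j(i,s)=\{y,z,a\}$ for the resulting triple. The rationale of $C_\xi$ contains this pair exactly when $\xi_i=s$. In addition, $z_0$ dominates all of $Y=Y_1\cup Y_2\cup Y_3$. From a union of triples with distinct indices $j$, the function $C_\xi$ chooses $a$ exactly when all the corresponding literals are true.

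Let $\xi_i(C)=\mathbf 1[C(T_1(i,1))=a]$. Regard $\pi$ as a function of the coordinates $i_1,i_2,i_3$, and put

$$V(\rho)=\sum_{s\in\{0,1\}^3}\pi(s)\,\rho\Big(a,\bigcup_jT_j(i_j,s_j)\Big),$$

$$\psi_i(\rho)=3-\sum_{j,s}\rho(a,T_j(i,s))+6\sum_{j\ne j'}\rho\big(a,T_j(i,0)\cup T_{j'}(i,1)\big).$$

For each menu $S$ appearing in $V$ or in some $\psi_{i_j}$, consider the conditions

$$C(S)\in Y\cup\{a\},\qquad C(S\cup\{z_0\})=a,\qquad C(\{y,a\})=y\ \text{ for } y\in S\cap Y.$$

Let $\varphi$ be the linear function counting their failures. Put

$$h=V+\psi_{i_1}+\psi_{i_2}+\psi_{i_3}+10\varphi.$$

The total size of its coefficients is bounded by an absolute constant, and $h(C_\xi)=\pi(\xi)$.

Let $C\in\mathcal W$. Since $\psi_i(C)\ge-3$, we have $h(C)\ge1$ whenever $\varphi(C)>0$. So suppose $\varphi(C)=0$. By (3), $C$ then chooses $a$ from any union of triples appearing in $V$ or $\psi_{i_j}$ whenever it chooses $a$ from each of those triples.

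Fix $i\in\{i_1,i_2,i_3\}$, and call $T_j(i,s)$ *active* if $C$ chooses $a$ from it. If two active triples differ in both $j$ and $s$, then $\psi_i(C)\geq3$. Otherwise all active triples share their $j$, or all share their $s$. Hence $\psi_i(C)\ge1$, unless the active triples are exactly the three triples $T_j(i,\xi_i(C))$, in which case $\psi_i(C)=0$.

So either $h(C)\ge1$, or this last case holds for all three coordinates and $h(C)=V(C)\ge\pi(\xi(C))$. ∎

**Proof of Theorem 3.** An instance $J$ of Max-3XOR is a list of equations modulo 2, each in three of $N$ variables. Let $\mathrm{val}_J(\xi)$ be the fraction satisfied by $\xi$, and let $\mathrm{opt}(J)\geq1/2$ be its maximum.

A *semidefinite formulation* of size $r$ consists of a set defined by linear equations and an $r\times r$ linear matrix inequality, a point of that set for each $\xi$, and an affine objective for each $J$. The objective must equal $\mathrm{val}_J(\xi)$ at the point of $\xi$. The formulation *approximates within a factor $\gamma$* if the objective of every $J$ is at most $\gamma\,\mathrm{opt}(J)$ on the whole set. Kothari and Lin (2026) prove that for fixed $\gamma<2$ this requires $r\ge2^{N/(\log N)^{O(1)}}$.

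Apply Lemma 7 to each equation of $J$, with $\pi$ the indicator of its failure. Let $h_J$ be the average of the resulting functions. Then $1-h_J(C_\xi)=\mathrm{val}_J(\xi)$, and $1-h_J\le\mathrm{opt}(J)$ on $\mathcal W$. With $\varepsilon=1/(4\kappa)$, every accepted vector satisfies

$$1-h_J(\rho)\le\mathrm{opt}(J)+\tfrac14\le\tfrac32\,\mathrm{opt}(J).$$

So the solution set of a semidefinite test is a formulation that approximates within $3/2$.

For a linear test of size $r$, Lemma 2 gives $\mathrm{opt}(J)+\frac14-\mathrm{val}_J(\xi)=\alpha(J)\cdot u(\xi)$ with $\alpha(J),u(\xi)\in\mathbb R^r_+$. The orthant $\mathbb R^r_+$, with points $u(\xi)$ and objectives $\mathrm{opt}(J)+\frac14-\alpha(J)\cdot u$, is then such a formulation of size $r$. In both cases $N=\Theta(n^2)$ gives the bound. ∎

**Proof of Proposition 1.** Consider pairs $(U,L)$ of nonempty sets such that every member of $U$ is preferred to every member of $L$. The sums $c_{U,L}(\rho)=\sum_{x\in L}\rho(x,U\cup L)$ are affine coordinates on the space of choice probabilities. They all vanish at $C_\emptyset$.

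For the elementary rationale $L_0\times U_0$, we have $c_{U,L}=\mathbf 1[U\subseteq U_0]\,\mathbf 1[L\cap L_0\ne\emptyset]$. By inclusion and exclusion,

$$\sum_{\emptyset\ne L'\subseteq L}(-1)^{|L'|+1}c_{U,L'}=\mathbf 1[U\subseteq U_0,\ L\subseteq L_0].$$

The matrix on the right, indexed by $(U,L)$ and $(U_0,L_0)$, is triangular with unit diagonal. So $C_\emptyset$ and the functions $C_{L_0\times U_0}$ are the vertices of a full-dimensional simplex. ∎

**Proof of Theorem 4.** Given a 3-CNF formula on $N_0$ variables, choose $n=O(\sqrt{N_0})$ with $N\ge N_0$. Apply Lemma 7 to each clause, with $\pi$ the indicator of its failure, and add the resulting functions. The minimum of this sum over the mixtures of $\mathcal C_n$ is $0$ if the formula is satisfiable, and at least $1$ otherwise.

Work in the coordinates $c_{U,L}$, whose number is $2^{O(n)}$. The set of mixtures lies in the unit cube and contains the explicit full-dimensional $0/1$ simplex found above. It therefore contains a known ball around the barycenter of that simplex, whose radius has bit length $2^{O(n)}$.

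For a convex body with known inner and outer balls, weak linear optimization reduces in polynomial time to weak membership (Grötschel, Lovász and Schrijver, 1988, Section 4.3). So satisfiability can be decided using $2^{O(n)}$ time and $2^{O(n)}$ membership queries, each of length $2^{O(n)}$. An algorithm with running time $\ell^{o(\log\ell)}$ would then decide 3-SAT in time $2^{o(n^2)}=2^{o(N_0)}$, contradicting ETH. ∎
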